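\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptionH}{Assumption H}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\allowdisplaybreaks

\begin{document}
\title{Optimal weak rates and the threshold for exact simulation of supercritical SDEs with irregular drift driven by L\'evy noise}
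\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well one can approximate the law of the solution to
$$dX_t=b(X_t)\,dt+dL_t$$
when $L$ is a L\'evy process of index $\alpha<1$ and $b$ is $\beta$-H\"older, for all $\beta\in(1-\alpha,1)$, that is, down to the threshold of weak well-posedness. For $\theta$-H\"older test functions the Euler scheme has order $\min\{1,\alpha+\beta-1+\min(\beta,\theta)\}$, up to an arbitrarily small loss, and this is sharp whenever it is less than one. For isotropic stable noise in dimension at least two we then find the best order in total variation among \emph{all} randomised adaptive algorithms. It equals
$$r=\frac{(\alpha+\beta-1)(1+2\beta)}{2(1-\alpha-\alpha\beta)_+}\in(0,\infty].$$
The upper bound comes from an exact sampler, valid also for multiplicative noise, whose running time has finite moments of all orders below $r$. Consequently, exact simulation at bounded expected cost is possible above an explicit regularity threshold $\beta_*(\alpha)>1-\alpha$ and impossible below it. The main tool is a random, frequency-localised parametrix that obeys deterministic bounds.
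\end{abstract}

\section{Introduction}
This article concerns the stochastic differential equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+dL_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $L$ is a L\'evy process with stable index $\alpha$ and $b$ is bounded and $\beta$-H\"older. For nondegenerate $L$ the equation is strongly well-posed if $\beta>1-\alpha/2$ \cite{Pri,CZZ} and weakly well-posed if $\beta>1-\alpha$ \cite{Kul,CZZ}. For $\beta<1-\alpha$ uniqueness in law can fail \cite{TTW}. We ask how accurately the law of $X_1$ can be reproduced from $n$ values of $b$.

The first candidate is the Euler scheme
\begin{equation}\label{EM}
dX^n_t=b(X^n_{\kappa_n(t)})\,dt+dL_t,\qquad X^n_0=x_0,\qquad \kappa_n(t):=\lfloor nt\rfloor/n.
\end{equation}
Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} proved that it converges strongly with any order below $\frac12+(\frac\beta\alpha\wedge\frac12)$ if $\beta>(1-\frac\alpha2)\vee(2-2\alpha)$. They raised the problem of finding better weak rates, and of reaching the whole range $\beta>1-\alpha$.

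For $\alpha>1$ the noise dominates the drift on small scales, and much is now known. Fitoussi and Menozzi \cite{FM} obtained the order $(\alpha+\beta-1)/\alpha$ for densities; see also \cite{JM,HW} for other test functions and for singular drifts. In the \emph{supercritical} regime $\alpha<1$ it is the drift that dominates. There the best result we know of that covers all $\beta>1-\alpha$ is due to Hao, Ren and Wu \cite[Theorem~4.3]{HRW}. It gives order $\beta$ for $\beta$-H\"older test functions.

A more basic question is what can be achieved by any algorithm at all. For diffusions the bias can be removed completely. This was shown by Beskos and Roberts \cite{BR} in dimension one, and by Blanchet and Zhang \cite{BZ}, with infinite expected running time, in higher dimensions; see also the recent preprint \cite{BJL}. For supercritical equations with H\"older drift we have found in the literature neither an exact sampler nor a lower bound on the weak error of arbitrary algorithms.

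We address both questions for all $\alpha\in(0,1)$ and $\beta\in(1-\alpha,1)$. Put
\begin{equation}\label{exponents}
\delta:=\alpha+\beta-1,\qquad \gamma:=\frac{2(1-\alpha-\alpha\beta)_+}{1+2\beta},\qquad r:=\frac\delta\gamma\in(0,\infty].
\end{equation}

First, we solve the problem of \cite{BDG} in the supercritical regime. The Euler scheme has order $\delta$ in total variation and order $1\wedge(\delta+\beta)$ for smooth test functions. In particular, its weak order is one exactly when $\beta\ge1-\alpha/2$.

Second, for isotropic stable noise we construct an algorithm whose output has exactly the law of $X_1$ and whose running time has finite moments of all orders $q<r$. A H\"older diffusion coefficient is allowed. Stopped after $n$ operations, the algorithm has total variation error $O(n^{-q})$.

Third, for $d\ge2$ no algorithm has order better than $r$. So the curve $r=1$ separates the H\"older classes in which exact simulation at bounded expected cost is possible from those in which it is not. This curve lies strictly above $\beta=1-\alpha$. Thus, for every $\alpha<1$, there is a range of $\beta$ in which the noise makes the equation well-posed but does not make it exactly simulable at bounded expected cost.

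The exponent $r$ has a simple heuristic explanation. The noise needs time $\ell^\alpha$ to erase a pattern of wavelength $\ell$. During this time the drift can imprint on the density a ripple of amplitude $\ell^{\alpha}\ell^{\beta-1}=\ell^\delta$, and it carries the ripple over a distance $\ell^\alpha\gg\ell$. To put the ripple in the right place one has to integrate $b$ along a curve of length $\ell^\alpha$ with accuracy $\ell$. The best randomised quadrature needs $\ell^{-\gamma}$ evaluations for this.

The main difficulty in attaining $r$ is that randomised quadrature is accurate only with high probability, while rejection sampling requires estimators that are unbiased and surely bounded. We therefore give each frequency band of the parametrix its own randomised integrator. The band is translated not by the random corrections themselves but by their first-order Taylor polynomials, and half of the dissipation is applied at the correction times. The result follows the drift exactly in the mean and satisfies deterministic bounds (Lemma~\ref{L:curve}).

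Several ingredients are borrowed. Freezing along the flow of the drift is used in \cite{KK,Kul,MZ}, and Littlewood--Paley methods for supercritical equations in \cite{CZZ}. Lemma~\ref{L:law} refines the one-step argument of \cite{DF}. Unbiased simulation of parametrix series is developed in \cite{BK,AK}, and density estimators are combined with Bernoulli factories \cite{NP,Hub} in \cite{BZ}. Our product of linear factors is a relative of the Poisson estimator \cite{BPRF}, and the order $\beta+\frac12$ of randomised ODE solvers is known from \cite{HM}. We also use multiple importance sampling \cite{VG} and Bakhvalov's averaging method for lower bounds \cite{Bak}.

Section~\ref{S:main} states the results, Section~\ref{S:prel} collects the tools, and Section~\ref{S:proofs} contains the proofs. One auxiliary lemma is proved in the Appendix.

\section{Main results}\label{S:main}
We write $\|\cdot\|$ for the supremum norm, $\C^0$ for the bounded Borel functions on $\R^d$, and $\C^\theta$, $\theta>0$, for the usual spaces of bounded H\"older functions. Matrices carry the operator norm. We put $\dtv(Y,Y'):=\sup_D|\P(Y\in D)-\P(Y'\in D)|$. From now on we fix
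$$d\ge1,\qquad \alpha\in(0,1),\qquad \beta\in(1-\alpha,1),\qquad K\ge5,$$
and use the exponents \eqref{exponents}. Note that $0<\delta<\alpha\beta<\alpha\wedge\beta$.

\begin{assumptionH}
The L\'evy process $L$ is the sum of its jumps. For some $M\ge1$ its L\'evy measure $\nu$ satisfies $\nu(|z|>1)\le M$ and, for all $\ell\in(0,1]$ and unit vectors $e$,
$$\int_{|z|\le\ell}|z|\,\nu(dz)\le M\ell^{1-\alpha},\qquad \int_{|z|\le\ell}(z\cdot e)^2\,\nu(dz)\ge M^{-1}\ell^{2-\alpha}.$$
\end{assumptionH}

\begin{example}
Polar coordinates show that H holds for every nondegenerate $\alpha$-stable process, once its linear part has been moved into $b$. This includes cylindrical and one-sided processes. The assumption is preserved if $\nu$ is multiplied by a bounded function that is bounded away from zero near the origin, which covers tempered, truncated and relativistic stable processes. We call $L$ \emph{isotropic} if $\E e^{\ii\xi\cdot L_t}=e^{-t|\xi|^\alpha}$.
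\end{example}

\textbf{Convention on constants.} The letters $N$ and $c$ stand for positive constants that need not be the same at each occurrence. They depend only on $d,\alpha,\beta,K,M$ and the exponents in the statement being proved.

\medskip
Our first two results concern the Euler scheme.

\begin{theorem}\label{T:Euler}
Assume H, let $\|b\|_{\C^\beta}\le K$, and let $X$ be a weak solution of \eqref{SDE}. Then for all $\theta\in[0,1]$, $\eps>0$, $f\in\C^\theta$ and $n\ge1$,
$$|\E f(X_1)-\E f(X^n_1)|\le N\|f\|_{\C^\theta}\,n^{-\min\{1,\ \delta+\beta,\ \delta+\theta\}+\eps}.$$
In particular, $\dtv(X_1,X_1^n)\le Nn^{-\delta+\eps}$.
\end{theorem}

\begin{theorem}\label{T:EulerLow}
Let $L$ be isotropic, $x_0=0$ and $\theta\in[0,1]$. For every large $n$ there are $b$ and $f$ with $\|b\|_{\C^\beta}\le K$ and $\|f\|_{\C^\theta}\le3$ such that
$$|\E f(X_1)-\E f(X^n_1)|\ge c\,n^{-\min\{\delta+\beta,\ \delta+\theta\}}.$$
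For $\theta\ge\beta$ one can take for $f$ a translate of $x\mapsto\sin x^1$.
\end{theorem}

We turn to general algorithms. Let $L$ be isotropic and consider
\begin{equation}\label{SDEm}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t,\qquad X_0=x_0.
\end{equation}
Let $\K$ be the set of pairs $(b,\sigma)$ with $\|b\|_{\C^\beta}\le K$, $\|\sigma\|_{\C^\beta}\le K$ and $\sigma\sigma^{T}\ge K^{-1}I$. For these, \eqref{SDEm} has a unique weak solution, see Proposition~\ref{P:MZ}.

An \emph{algorithm} sees the coefficients only through their values at points. Each point, the decision to stop, and the output are measurable functions of the values seen so far and of independent random input. We use the real number model. One unit of \emph{cost} is charged for an evaluation of $(b,\sigma)$, an arithmetic operation or comparison, an evaluation of an elementary function, of the integer part or of the Gamma function, and a draw from a uniform, normal or gamma distribution. The program may contain finitely many constants depending on $d,\alpha,\beta,K$.

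\begin{theorem}\label{T:exact}
There is an algorithm which, for all $(b,\sigma)\in\K$ and $x_0\in\R^d$, stops almost surely and returns a random vector with exactly the law of $X_1$. Its cost $\mathcal T$ satisfies
$$\sup_{(b,\sigma)\in\K,\ x_0\in\R^d}\E\,\mathcal T^q<\infty\qquad\text{for every }q\in(0,r).$$
\end{theorem}

In the lower bound only evaluations are counted. All other computations are free.

\begin{theorem}\label{T:lower}
Let $d\ge2$, $r<\infty$, $\sigma=I$ and $x_0=0$. For every large $n$ and every algorithm that evaluates $b$ at most $n$ times, there is $b$ with $\|b\|_{\C^\beta}\le K$ for which the output $Y$ satisfies
$$\dtv(Y,X_1)\ge c\,n^{-r}(\log n)^{-2r-2}.$$
\end{theorem}

Let $\mathcal E_n$ be the infimum of $\sup_{\K}\dtv(Y,X_1)$, for $x_0=0$, over all algorithms with at most $n$ evaluations. Define
$$\beta_*(\alpha):=1-\alpha+\frac{\sqrt{9+16(1-\alpha)^2}-3}{4}.$$

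\begin{corollary}\label{C:main}
Let $d\ge2$.
\begin{enumerate}[\rm(i)]
\item If $r<\infty$, then $\mathcal E_n=n^{-r+o(1)}$. If $r=\infty$, then $\mathcal E_n$ decays faster than any power of $n$.
\item An exact sampler whose expected cost is bounded on $\K$ exists if $\beta>\beta_*(\alpha)$, and does not exist if $\beta<\beta_*(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item Since $\gamma<2\beta/(1+2\beta)<2/3$, we have $r>\frac32\delta$. So the Euler scheme is never optimal in total variation. For $\alpha=\frac12$ and $\beta=\frac34$ its order is $\frac14$, while $r=\frac52$.
\item Under the condition $\beta>2-2\alpha$ of \cite{BDG} we have $\alpha>\frac12$ and $\alpha(1+\beta)>\alpha(3-2\alpha)>1$. Then $r=\infty$, and the cost of exact simulation has all moments.
\item The threshold $\beta_*$ is not that of strong well-posedness. It is below $1-\alpha/2$ at $\alpha=\frac12$, and $\beta_*(\alpha)\ge1$ for $\alpha\le\frac27$.
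\item We do not decide the case $\beta=\beta_*(\alpha)$, nor the optimality of $r$ for $d=1$. Theorems~\ref{T:exact} and~\ref{T:lower} are proved for isotropic noise only. No attempt is made to obtain constants of practical size.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{S:prel}
\subsection{Frequency localisation}
Fix a smooth radial function $\varphi$ that equals $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$, built from elementary functions in the usual way. Let $\ell_j:=2^{-j}$. Let $\Delta_0$ be the Fourier multiplier $\varphi(\xi)$, and let $\Delta_j$, $j\ge1$, be the multiplier $\varphi(\ell_j\xi)-\varphi(2\ell_j\xi)$. Denote by $\cB_\ell$ the set of bounded functions with Fourier support in $\{\frac12\le\ell|\xi|\le2\}$. We use the standard bounds $\|\nabla g\|\le N\ell^{-1}\|g\|$ for $g\in\cB_\ell$, $\|\Delta_jf\|\le N\ell_j^\theta\|f\|_{\C^\theta}$, and $\|f\|_{\C^\theta}\le N\sum_j\ell_j^{-\theta}\|\Delta_jf\|$. H\"older continuity will often enter in the form
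\begin{equation}\label{coarse}
|b(x)-b(y)|\le K\ell^{\beta-1}(\ell+|x-y|),\qquad\ell>0.
\end{equation}

\begin{lemma}\label{L:damp}
Assume H. Let $\ell\in(0,1]$, and let $S_t$ be the sum of the jumps of $L$ of size at most $\ell$ up to time $t$. Then $\E\sup_{s\le t}|S_s|\le Mt\ell^{1-\alpha}$, $\E(|L_t|\wedge1)\le2Mt$, and
$$\|\E g(\cdot+L_t)\|\le\|\E g(\cdot+S_t)\|\le Ne^{-ct/\ell^\alpha}\|g\|,\qquad g\in\cB_\ell.$$
\end{lemma}
\begin{proof}
The moment bounds follow by summing $|\Delta L_s|\wedge1$ over the jumps. The first inequality in the display holds because $L-S$ is independent of $S$. The exponent of $S$ at $\xi=\zeta/\ell$ is $\Psi(\zeta)=\int_{|z|\le\ell}(1-e^{\ii\zeta\cdot z/\ell})\nu(dz)$. By H, on $\{\frac14\le|\zeta|\le4\}$ we have $\operatorname{Re}\Psi\ge c\ell^{-\alpha}$, and all derivatives of $\Psi$ of positive order are bounded by $M\ell^{-\alpha}$. Hence $e^{-t\Psi}$, multiplied by a cutoff supported in this annulus, has an inverse Fourier transform of $L_1$ norm at most $Ne^{-ct/\ell^\alpha}$.
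\end{proof}

\subsection{Heat kernel bounds}
Let $\rho$ be the probability density proportional to $(1+|z|)^{-d-\alpha}$, and let $\rho_\ell(z):=\ell^{-d}\rho(z/\ell)$. One samples from $\rho$ at constant cost, by multiplying a uniform direction by a ratio of two gamma variables.

\begin{proposition}[{\cite[Theorem~1.1]{MZ}}]\label{P:MZ}
Let $L$ be isotropic and $(b,\sigma)\in\K$. Then \eqref{SDEm} has a unique weak solution from each $x\in\R^d$, and $X_1$ has a density $p(x,\cdot)$ with
$$N^{-1}\rho(x-y)\le p(x,y)\le N\rho(x-y),\qquad N=N(d,\alpha,\beta,K).$$
\end{proposition}
In \cite{MZ} the bounds are centred at the image of $x$ under the flow of a mollification of $b$. This point is within distance $K$ of $x$, which gives the form above.

\subsection{Two simulation tools}
The first lemma follows from integration by parts.

\begin{lemma}\label{L:Fourier}
Let $\mathsf m$ be smooth, supported in $\{|\zeta|\le2\}$, and such that $\mathsf m(-\zeta)=\overline{\mathsf m(\zeta)}$. Let $\ell>0$, $z\in\R^d$, and let $\zeta$ be uniform on $[-2,2]^d$. Then the random variable
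$$4^d(2\pi\ell)^{-d}(1+|z/\ell|^2)^{-d-1}\operatorname{Re}\big[e^{\ii\zeta\cdot z/\ell}(1-\Delta_\zeta)^{d+1}\mathsf m(\zeta)\big]$$
has mean $(2\pi)^{-d}\int e^{\ii\xi\cdot z}\mathsf m(\ell\xi)\,d\xi$ and is bounded by $N\|\mathsf m\|_{\C^{2d+2}}(1+|z|/\ell)^{-1}\rho_\ell(z)$.
\end{lemma}

The second is a Bernoulli factory, cf.\ \cite{NP}. Since we need to control the total cost, a proof by a variant of Huber's algorithm \cite{Hub} is given in the Appendix.

\begin{lemma}\label{L:coin}
For each $\eps\in(0,1)$ there is a procedure that turns independent coins with unknown probability of heads $\mathsf p\le(1-\eps)/2$ into one coin with probability of heads $2\mathsf p$. All moments of the number of flips and operations are bounded uniformly in $\mathsf p$.
\end{lemma}

\section{Proof of the main results}\label{S:proofs}
Sections~\ref{S:apriori} and~\ref{S:Euler} deal with the Euler scheme under H; there $\|b\|_{\C^\beta}\le K$ and $h:=1/n$. The exact sampler is built in Sections~\ref{S:param} and~\ref{S:sampler}. The lower bounds are proved in Section~\ref{S:lower}.

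\subsection{A priori bounds}\label{S:apriori}
In the next two lemmas we compare with a process driven by the large jumps only. This avoids any loss from the heavy tails of $L$.

\begin{lemma}\label{L:law}
For $\eta\in(0,\delta)$ there is $\varsigma\in(0,1)$ such that for all $n\ge1$, $t,\ell\in(0,1]$ and $g\in\cB_\ell$,
\begin{equation}\label{law1}
|\E g(X^n_t)|\le N\ell^\eta t^{-\varsigma}\|g\|.
\end{equation}
Moreover, for all $f\in\C^0$ and $a\in\R^d$,
\begin{equation}\label{law2}
|\E f(X^n_t+a)-\E f(X^n_t)|\le N|a|^\eta t^{-\varsigma}\|f\|.
\end{equation}
\end{lemma}
\begin{proof}
Put $\eps:=(\delta-\eta)/3$, $\varsigma:=\eta/(\alpha-\eps)$ and $T:=\ell^{\alpha-\eps}$. If $t<T$, then $\ell^\eta t^{-\varsigma}\ge1$ and \eqref{law1} is trivial. Otherwise let $S_s$ be the sum of the jumps of size at most $\ell$ that occur in $(t-T,s]$. Let $\bar X$ be the Euler scheme driven by $L-S$; it is independent of $S$. The process $R:=X^n-\bar X-S$ vanishes up to time $t-T$, and afterwards, by \eqref{coarse},
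$$|R_s|\le K\ell^{\beta-1}\int_{t-T}^s\big(\ell+|R_{\kappa_n(u)}|+|S_{\kappa_n(u)}|\big)\,du.$$
Since $T\ell^{\beta-1}=\ell^{\delta-\eps}\le1$, Gronwall's lemma and Lemma~\ref{L:damp} give $\E|R_t|\le N\ell^{1+\delta-2\eps}$. Hence
$$|\E g(X^n_t)|\le|\E g(\bar X_t+S_t)|+\|\nabla g\|\,\E|R_t|\le N\big(e^{-c\ell^{-\eps}}+\ell^{\delta-2\eps}\big)\|g\|,$$
which proves \eqref{law1}. By duality, the law $\mu$ of $X^n_t$ satisfies $\|\Delta_j\mu\|_{L_1}\le N\ell_j^\eta t^{-\varsigma}$. So $\mu=\sum_j\Delta_j\mu$ in $L_1$, and the left-hand side of \eqref{law2} is at most $Nt^{-\varsigma}\|f\|\sum_j\ell_j^\eta\min(1,|a|/\ell_j)$.
\end{proof}

\begin{lemma}\label{L:Schauder}
Let $b$ and $f$ be smooth, with bounded derivatives of all orders. Let $u_t(x):=\E f(X_t)$, where $X$ solves \eqref{SDE} with $X_0=x$. Then for $\eta\in(0,\delta)$,
$$\int_0^1\|u_t\|_{\C^{1+\eta}}\,dt+\sup_{t\in[1/2,1]}\|u_t\|_{\C^{1+\eta}}\le N\sum_{j\ge0}\ell_j^{\alpha-1-\eta}\|\Delta_jf\|.$$
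\end{lemma}
\begin{proof}
The function $u$ has bounded spatial derivatives of all orders on $[0,1]\times\R^d$ and solves the Kolmogorov equation. Let $\eps:=(\delta-\eta)/3$, $j\ge1$, $\ell:=\ell_j$ and $T:=t\wedge\ell^{\alpha-\eps}$. Take $S$ from Lemma~\ref{L:damp}, and let $\bar X$ be the solution started at $x$ and driven by $L-S$. For $a\in\R^d$ the process $Z:=a+\bar X+S$ satisfies $dZ_s=b(\bar X_s)ds+dL_s$. By It\^o's formula,
$$u_t(x+a)=\E u_{t-T}(Z_T)+\int_0^T\E\big[(b(Z_s)-b(\bar X_s))\cdot\nabla u_{t-s}(Z_s)\big]\,ds.$$
Integrate in $a$ against the kernel of $\Delta_j$. The first term becomes $\E\Delta_ju_{t-T}(\bar X_T+S_T)$, to which Lemma~\ref{L:damp} applies. In the second we use $\E|a+S_s|^\beta\le|a|^\beta+N\ell^{\beta-\eps}$. Distinguishing the cases $T=t$ and $T<t$, we get
$$\|\Delta_ju_t\|\le Ne^{-ct/\ell^\alpha}\|\Delta_jf\|+N\ell^2\|f\|+N\ell^{\beta-\eps}\int_{t-T}^t\|\nabla u_s\|\,ds.$$
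For $q\in\{1,\infty\}$ let $|\cdot|_q$ be the norm of $L_q([0,1];\C^0)$, and put $U_q:=\sum_j\ell_j^{-1-\eta}|\Delta_ju|_q<\infty$. Since $|\nabla u|_q\le NU_q$, we obtain
$$\ell_j^{-1-\eta}|\Delta_ju|_q\le N\ell_j^{\alpha/q-1-\eta}\|\Delta_jf\|+N\ell_j^{1-\eta}\|f\|+N\ell_j^{\eps}U_q.$$
Sum this over $j>j_0$, with $j_0$ so large that the last terms add up to at most $U_q/2$. For $j\le j_0$ use $\|u_t\|\le\|f\|$. This gives $U_q\le N\sum_j\ell_j^{\alpha/q-1-\eta}\|\Delta_jf\|$.

The case $q=1$ bounds the integral in the statement. It also provides $t_0\le\frac12$ with $\sum_j\ell_j^{-1-\eta}\|\Delta_ju_{t_0}\|\le2U_1$. The case $q=\infty$, applied to $u_{t_0}$ in place of $f$, bounds the supremum.
\end{proof}

\subsection{The weak error of the Euler scheme}\label{S:Euler}

\begin{lemma}\label{L:local}
Let $0<\eta<\delta\wedge(1-\beta)$, and let $\varsigma$ be as in Lemma~\ref{L:law}. For $t\in[h,1]$ and any vector field $v$ with $\|v\|_{\C^\eta}\le1$,
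$$\big|\E\big[(b(X^n_t)-b(X^n_{\kappa_n(t)}))\cdot v(X^n_t)\big]\big|\le Nh^{\beta+\eta}t^{-\varsigma}.$$
\end{lemma}
\begin{proof}
Write $Z:=X^n_{\kappa_n(t)}$ and $s:=t-\kappa_n(t)$. By Lemma~\ref{L:damp}, $\E(|X^n_t-Z|\wedge1)\le Nh$. Since $\beta+\eta<1$, Jensen's inequality shows that replacing $v(X^n_t)$ by $v(Z)$ costs at most $Nh^{\beta+\eta}$. Now decompose the two displayed occurrences of $b$ into $b_j:=\Delta_jb$. The term $j=0$ is at most $Nh$.

Fix $j\ge1$. Put $\ell:=\ell_j$, $\lambda:=\min(1,h/\ell)$ and $\tilde b_j:=\E b_j(\cdot+L_s)$. The $j$th term equals $\E F(Z,0)$, where
$$F(z,a):=\big(\tilde b_j(z+a+sb(z))-b_j(z+a)\big)\cdot v(z).$$
By Lemma~\ref{L:damp}, for all $z,z'$,
$$|\tilde b_j(z+sb(z'))-b_j(z)|\le N\ell^\beta\lambda,\qquad s\|\nabla\tilde b_j\|\le Ns\ell^{\beta-1}e^{-cs/\ell^\alpha}\le N\ell^\delta\lambda.$$
Therefore
$$|F(z,0)|\le N\ell^\beta\lambda,\qquad|F(z+a,0)-F(z,a)|\le N\lambda\big(\ell^\beta|a|^\eta+\ell^\delta|a|^\beta\big).$$
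Let $\phi$ be the kernel of the multiplier $\varphi(8\ell\xi)$. It has integral one and annihilates $\cB_\ell$, so $\int F(z,a)\phi(a)\,da=0$. Hence
$$\E F(Z,0)=\int\Big(\E[F(Z,0)-F(Z+a,0)]+\E[F(Z+a,0)-F(Z,a)]\Big)\phi(a)\,da.$$
We bound the first expectation by \eqref{law2}, noting that $\kappa_n(t)\ge t/2$. This gives $|\E F(Z,0)|\le Nt^{-\varsigma}\ell^{\beta+\eta}\min(1,h/\ell)$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Euler}]
We may assume $n\ge2$ and $\|f\|_{\C^\theta}\le1$. Let $0<\eta<\delta\wedge(1-\beta)$ and $g:=\Delta_jf$. Suppose first that $b$ is smooth as in Lemma~\ref{L:Schauder}, and let $u$ correspond to $g$. By It\^o's formula,
$$\E g(X_1)-\E g(X^n_1)=\int_0^1\E\big[(b(X^n_t)-b(X^n_{\kappa_n(t)}))\cdot\nabla u_{1-t}(X^n_t)\big]\,dt.$$
On $[0,h]$ we bound the integrand by $2K\|\nabla u_{1-t}\|$, and on $[h,1]$ we use Lemma~\ref{L:local}. Splitting the integral at $\frac12$ and applying Lemma~\ref{L:Schauder}, we get
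\begin{equation}\label{block}
|\E g(X_1)-\E g(X_1^n)|\le Nh^{\beta+\eta}\ell_j^{\alpha-1-\eta+\theta}.
\end{equation}

For general $b$ take mollifications $b^m$, with corresponding functions $u^m$. For fixed $n$ the Euler schemes converge pathwise as $m\to\infty$. It\^o's formula gives $|\E g(X_1)-u^m_1(x_0)|\le\|b-b^m\|\int_0^1\|\nabla u^m_t\|dt$, which tends to zero by Lemma~\ref{L:Schauder}. So \eqref{block} holds in general.

Letting $n\to\infty$ in \eqref{block} and using \eqref{law1}, we find that for each $\eta'\in(0,\delta)$,
\begin{equation}\label{block2}
|\E g(X_1)|+|\E g(X^n_1)|\le N\ell_j^{\eta'+\theta}.
\end{equation}
In particular (take $\theta=0$), the Littlewood--Paley series of both laws converge in $L_1$, so we may sum over $j$. Using \eqref{block} for $\ell_j>h$ and \eqref{block2} for $\ell_j\le h$, we bound the error by
$$N(h^{\beta+\eta}+h^{\delta+\theta})\log n+Nh^{\eta'+\theta}.$$
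It remains to take $\eta$ close to $\delta\wedge(1-\beta)$ and $\eta'$ close to $\delta$.
\end{proof}

\subsection{A random parametrix}\label{S:param}
Now $L$ is isotropic and $(b,\sigma)\in\K$. The generator $\mathcal A$ of \eqref{SDEm} acts by
$$\mathcal Ae^{\ii\xi\cdot x}=\big(\ii b(x)\cdot\xi-\Phi_x(\xi)\big)e^{\ii\xi\cdot x},\qquad\Phi_x(\xi):=|\sigma(x)^T\xi|^\alpha.$$
The function $\chi(\xi):=-\xi\cdot\nabla\varphi(\xi)$ is supported in $A:=\{1\le|\xi|\le2\}$, and
\begin{equation}\label{Calderon}
\int_{\ell'}^{\ell''}\chi(\ell\xi)\,\frac{d\ell}\ell=\varphi(\ell'\xi)-\varphi(\ell''\xi).
\end{equation}
Two constants $\vartheta_*,\ell_*\in(0,1]$ will be chosen in the next lemma. For a scale $\ell\in(0,\ell_*]$ put
$$\tau:=\ell^\alpha,\qquad\vartheta:=\vartheta_*\ell^\gamma,\qquad w:=\vartheta\tau.$$
The definition of $\gamma$ gives $(\alpha+\gamma)(1+2\beta)\ge2-\alpha$, and so
\begin{equation}\label{step}
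w^{1+2\beta}\le\vartheta_*\ell^{2-\alpha}.
\end{equation}

Let $a_1,a_2,\dots$ be independent and uniform on $[0,w]$. Put $t_i:=a_1+\dots+a_i$ and $J_s:=\max\{i\ge0:t_i\le s\}$. For $y\in\R^d$ we define a random approximation $\Theta_s=\Theta_s(y)$ of the backward flow of $b$. It starts at $\Theta_0=y$, makes Euler steps, and receives a correction $e_i$ at the end of each step:
\begin{align*}
\Theta_s&:=\Theta_{t_{i-1}}-(s-t_{i-1})\,b(\Theta_{t_{i-1}}),\qquad s\in[t_{i-1},t_i),\\
\Theta_{t_i}&:=\Theta_{t_i-}-e_i,\qquad e_i:=(w-a_i)\big(b(\Theta_{t_i-})-b(\Theta_{t_{i-1}})\big).
\end{align*}
To this curve we attach the random symbols
$$G_s(\xi):=e^{-s\Phi_y(\xi)/2}\prod_{i=1}^{J_s}e^{-\ii e_i\cdot\xi}\Big(1+\ii e_i\cdot\xi-\frac{w-a_i}2\,\Phi_y(\xi)\Big),\qquad\mathcal M_s(\xi):=e^{-\ii\xi\cdot\Theta_s}G_s(\xi).$$

\begin{lemma}\label{L:curve}
One can choose $\vartheta_*,\ell_*$ and $c_0>0$ so that the following holds for all $\ell\le\ell_*$, $s\in(0,1]$ and $x,y\in\R^d$. Here $V:=(J_s+1)\vartheta$, and the bounds hold for every realisation of $(a_i)$.
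\begin{enumerate}[\rm(i)]
\item $s/\tau\le V$, $\ |\Theta_s(y)-y|\le2KV\tau$, and $\|G_s(\cdot/\ell)\|_{\C^{2d+2}(A)}\le Ne^{-4c_0V}$.
\item If $\ell\xi\in A$, then
$$\E\mathcal M_s(\xi)=e^{-\ii\xi\cdot y}+\int_0^s\E\big[\big(\ii b(\Theta_u)\cdot\xi-\Phi_y(\xi)\big)\mathcal M_u(\xi)\big]\,du.$$
\item There is a map $F\colon\R^d\to\R^d$, determined by $b,\ell,s$ and $a_1,\dots,a_{J_s}$, which can be evaluated at cost $N(J_s+1)$ and satisfies
$$\rho_\ell(x-\Theta_s(y))\le e^{c_0V}\rho_\ell(y-F(x)).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each step lasts at most $w$ and, together with its correction, moves $\Theta$ by at most $2Kw$. This gives the first two bounds. Next, $|e_i|\le Nw^{1+\beta}$, so by \eqref{step}
$$|e_i/\ell|^2\le N\vartheta\,w^{1+2\beta}\ell^{\alpha-2}\le N\vartheta_*\vartheta.$$
We have $G_s(\zeta/\ell)=e^{-(s-t_{J_s})\Phi_y(\zeta)/(2\tau)}\prod_{i\le J_s}g_i(\zeta)$, where the first factor is bounded in $\C^{2d+2}(A)$ and
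$$g_i(\zeta):=\exp\Big(-\frac{a_i}{2\tau}\Phi_y(\zeta)-\frac{\ii e_i\cdot\zeta}\ell\Big)\Big(1+\frac{\ii e_i\cdot\zeta}\ell-\frac{w-a_i}{2\tau}\Phi_y(\zeta)\Big).$$
Expand the exponential. At first order both $e_i$ and $a_i$ cancel, and so
$$\big\|g_i-1+\tfrac\vartheta2\Phi_y\big\|_{\C^{2d+2}(A)}\le N(\vartheta^2+|e_i/\ell|^2)\le N\vartheta_*\vartheta,$$
with $N$ independent of $\vartheta_*$ and $\ell_*$. On $A$ we have $c\le\Phi_y\le N$. We can thus fix $\vartheta_*$ so small that $|g_i|\le e^{-c\vartheta}$ on $A$. The derivatives of $g_i$ of orders $1,\dots,2d+2$ are at most $N\vartheta$. By the Leibniz rule, the product has norm at most $N(1+J_s\vartheta)^{2d+2}e^{-cJ_s\vartheta}$. This proves (i), with $c_0$ independent of $\ell_*$.

(ii) Between the times $t_{i-1}$ and $t_i$ we have $\partial_u\mathcal M_u=(\ii b(\Theta_{t_{i-1}})\cdot\xi-\frac12\Phi_y(\xi))\mathcal M_u$. At time $t_i$ the process $\mathcal M$ jumps by
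$$(w-a_i)\Big(\ii\big(b(\Theta_{t_i-})-b(\Theta_{t_{i-1}})\big)\cdot\xi-\tfrac12\Phi_y(\xi)\Big)\mathcal M_{t_i-}.$$
When time $a$ has passed since the last renewal, the intensity of $J$ is $1/(w-a)$. So the factor $w-a_i$ cancels in the compensator of the jumps. Since $\mathcal M$ is bounded by (i), we may take expectations, and adding the two contributions gives (ii).

(iii) Write $\Theta_s=B_{J_s+1}\circ\dots\circ B_1$, where $B_i(z)=z+D_i(z)$ is the $i$th step with its correction, and the last map is the incomplete step. Put $\mu:=w\ell^{\beta-1}=\vartheta\ell^\delta$. By \eqref{coarse},
\begin{equation}\label{D}
|D_i|\le2Kw,\qquad|D_i(z)-D_i(z')|\le N\mu(\ell+|z-z'|).
\end{equation}
Given $x$, let $z^0:=x$ and $z^{k+1}:=x-D_i(z^k)$. The residuals $\epsilon_k:=|B_i(z^k)-x|=|z^{k+1}-z^k|$ satisfy $\epsilon_0\le2K$ and $\epsilon_k\le N\mu(\ell+\epsilon_{k-1})$. Take $k:=\lceil1/\delta\rceil+1$ and $F_i(x):=z^k$. Since $\mu^{k-1}\le\ell$, we get $|B_i(F_i(x))-x|\le N\mu\ell$. Together with \eqref{D}, this gives for every $z$
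$$|F_i(x)-z|\le|x-B_i(z)|+N\mu(\ell+|F_i(x)-z|).$$
If $\ell_*$ is small, it follows that $\ell+|F_i(x)-z|\le e^{N\mu}(\ell+|x-B_i(z)|)$. Hence $F:=F_1\circ\dots\circ F_{J_s+1}$ satisfies
$$\ell+|F(x)-y|\le e^{NV\ell^\delta}\big(\ell+|x-\Theta_s(y)|\big).$$
Decrease $\ell_*$ so that $(d+\alpha)N\ell_*^\delta\le c_0$.
\end{proof}

Define the kernels
\begin{align*}
Q^\ell_s(x,y)&:=(2\pi)^{-d}\,\E\int e^{\ii\xi\cdot x}\chi(\ell\xi)\mathcal M_s(\xi)\,d\xi,\\
H^\ell_s(x,y)&:=(2\pi)^{-d}\,\E\int e^{\ii\xi\cdot x}\chi(\ell\xi)\mathcal M_s(\xi)\Big(\ii\big(b(x)-b(\Theta_s)\big)\cdot\xi-\Phi_x(\xi)+\Phi_y(\xi)\Big)d\xi.
\end{align*}
By Lemma~\ref{L:curve}(ii), $H^\ell_s=(\mathcal A_x-\partial_s)Q^\ell_s$ for almost every $s$. For the low frequencies put $Q^*(x,y):=(2\pi)^{-d}\int e^{\ii\xi\cdot(x-y)}\varphi(\ell_*\xi)d\xi$ and $H^*:=\mathcal A_xQ^*$. The parametrix and its error are
\begin{equation}\label{QH}
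Q_s:=Q^*+\int_0^{\ell_*}Q^\ell_s\,\frac{d\ell}\ell,\qquad H_s:=H^*+\int_0^{\ell_*}H_s^\ell\,\frac{d\ell}\ell.
\end{equation}
Let $\omega:=\delta/\alpha\in(0,1)$. Let $R(z):=|z|^{-d-\alpha}$ for $|z|\ge1$, and $R(z):=\infty$ otherwise.

\begin{lemma}\label{L:kernel}
Let $s\in(0,1]$. The integrals in \eqref{QH} converge absolutely, and
\begin{equation}\label{mass}
\int_{\R^d}\Big(|Q^*|+|H^*|+\int_0^{\ell_*}\big(|Q_s^\ell|+|H_s^\ell|\big)\frac{d\ell}\ell\Big)(x,y)\,dy\le Ns^{\omega-1}.
\end{equation}
Moreover, there is a procedure in two stages. The first stage draws a scale $\ell$, an integer $J\ge0$ and maps $F,B\colon\R^d\to\R^d$. The second takes $x,y$ and produces, using fresh randomness, numbers $\hat Q(x,y)$ and $\hat H(x,y)$. For fixed $x,y$ their means over both stages are $Q_s(x,y)$ and $H_s(x,y)$, and surely
\begin{equation}\label{four}
|\hat Q(x,y)|+|\hat H(x,y)|\le Ns^{\omega-1}\min\big\{\rho_\ell(x-B(y)),\ \rho_\ell(y-F(x)),\ s^{-d/\alpha},\ R(x-y)\big\}.
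\end{equation}
Each stage, and each evaluation of $F$ or $B$, costs at most $N(J+1)$. For every $q>0$ we have $\E(J+1)^q\le Ns^{-q\gamma/\alpha}$.
\end{lemma}
\begin{proof}
\textbf{Step 1: a fixed scale $\ell\le\ell_*$.} Draw $a_1,\dots,a_{J_s+1}$. Put $J:=J_s$ and $B:=\Theta_s$, and take $F$ from Lemma~\ref{L:curve}. Given $(a_i)$, the integrals defining $Q_s^\ell$ and $H_s^\ell$ have the form of Lemma~\ref{L:Fourier} with $z=x-B(y)$. The symbols are $\chi(\zeta)G_s(\zeta/\ell)$ and its product with
\begin{equation}\label{factor}
\ii\ell^{-1}\big(b(x)-b(B(y))\big)\cdot\zeta-\tau^{-1}(\Phi_x-\Phi_y)(\zeta).
\end{equation}
Since $\ell\le\tau$, we have $|x-y|\le N\tau(1+V)(1+|z|/\ell)$. Using also $\alpha\beta\ge\delta$, we bound the $\C^{2d+2}(A)$ norm of \eqref{factor} by
$$N\ell^{-1}|z|^\beta+N\tau^{-1}|x-y|^\beta\le N\ell^{\delta-\alpha}(1+V)(1+|z|/\ell).$$
As $\ell^{\delta-\alpha}\ge1$, Lemmas~\ref{L:Fourier} and~\ref{L:curve}(i) give unbiased estimators of $Q^\ell_s(x,y)$ and $H^\ell_s(x,y)$ that are bounded by $N\ell^{\delta-\alpha}e^{-3c_0V}\rho_\ell(z)$. They require the derivatives of $G_s$ up to a fixed order at one point. Multiplying truncated Taylor polynomials yields these at cost $N(J+1)$.

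We claim that $e^{-2c_0V}\rho_\ell(z)$ is at most $N$ times each entry of the minimum in \eqref{four}. For the first entry this is trivial, and for the second it is Lemma~\ref{L:curve}(iii). For the third, use $\ell^{-d}\le(V/s)^{d/\alpha}$. For the fourth, let $|x-y|\ge1$. If $|x-y|\ge4KV\tau$, then $|z|\ge|x-y|/2$ and $\rho_\ell(z)\le NR(x-y)$. Otherwise both $1/\tau$ and $|x-y|$ are at most $4KV$, so $\ell^{-d}\le NV^{d/\alpha+d+\alpha}R(x-y)$. This proves the claim. Since $V\ge s/\tau$, our estimators are bounded by $N\tau^{\omega-1}e^{-c_0s/\tau}$ times the minimum in \eqref{four}.

\textbf{Step 2: a random scale.} Draw $v>0$ with density $\pi(v)=(1-\omega)v^{-\omega}\exp(-v^{1-\omega})$, and set $\ell:=(s/v)^{1/\alpha}$, so that $v=s/\tau$. If $\ell>\ell_*$, use the zero estimators, with $J:=0$ and $F,B$ the identity. Otherwise divide the estimators of Step~1 by $\alpha v\pi(v)$. Since
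$$\frac{\tau^{\omega-1}e^{-c_0v}}{v\pi(v)}=\frac{s^{\omega-1}}{1-\omega}\exp(v^{1-\omega}-c_0v)\le Ns^{\omega-1},$$
the results satisfy \eqref{four}. As $|d\ell/\ell|=dv/(\alpha v)$, their means are the integrals in \eqref{QH}. These converge absolutely by the third entry in \eqref{four}, and the second entry gives their share of \eqref{mass}.

Given $v$, we have $\P(J\ge j)=\P(t_j\le s)\le e^{s/w}(1-e^{-1})^j$. Therefore $\E[(J+1)^q\,|\,v]\le N(1+s/w)^q$. Finally, $s/w=\vartheta_*^{-1}v(v/s)^{\gamma/\alpha}$, and $v$ has all moments.

\textbf{Step 3: low frequencies.} For $Q^*$ and the drift part of $H^*$, Lemma~\ref{L:Fourier} gives estimators bounded by $N\rho(x-y)$. By \eqref{Calderon}, the rest of $H^*$ equals
$$-\int_{\ell_*}^\infty\lambda^{-1-\alpha}(2\pi)^{-d}\int e^{\ii\xi\cdot(x-y)}(\chi\Phi_x)(\lambda\xi)\,d\xi\,d\lambda.$$
Lemma~\ref{L:Fourier} estimates the integrand in $\lambda$ with the bound $N(\lambda+|x-y|)^{-d-\alpha-1}$. Drawing $\lambda\ge\ell_*$ with density proportional to this bound gives an estimator bounded by $N\rho(x-y)$. So \eqref{four} holds here with $\ell=1$, $J=0$ and $F,B$ the identity, and \eqref{mass} follows.

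To finish, choose between Steps~2 and~3 by a fair coin in the first stage, and multiply the estimators by $2$.
\end{proof}

\subsection{The exact sampler}\label{S:sampler}

\begin{proposition}\label{P:density}
For all $x,y\in\R^d$ one can generate a random variable $\hat p(x,y)$ with $|\hat p(x,y)|\le N\rho(x-y)$, such that $\E\hat p(x,y)=p(x,y)$ for every $x$ and almost every $y$. For each $q<r$, the $q$th moment of its cost is bounded uniformly in $x,y$ and $(b,\sigma)\in\K$.
\end{proposition}
\begin{proof}
\textbf{Step 1: the series.} Let $P_t$ be the semigroup of \eqref{SDEm}, and let $f\in C_c^\infty$. Let $Q_s^{(\eps)},H_s^{(\eps)}$ be the operators whose kernels are given by \eqref{QH} with the integrals restricted to $\ell\ge\eps$. The function $Q_s^{(\eps)}f$ is a Fourier integral over a bounded set, with a bounded amplitude that is Lipschitz in $s$. By \eqref{Calderon}, its value at $s=0$ is $\varphi(\eps D)f$. So It\^o's formula gives
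$$P_t\varphi(\eps D)f=Q_t^{(\eps)}f+\int_0^tP_{t-s}H_s^{(\eps)}f\,ds.$$
By \eqref{mass} we may let $\eps\to0$. We obtain $P_t=Q_t+\int_0^tP_{t-s}H_s\,ds$ for $t\in(0,1]$, as an identity between finite signed kernels. After $k$ iterations the remainder has total variation at most $N^k/\Gamma(k\omega+1)$, which tends to zero. Hence, for every $x$ and almost every $y$,
\begin{equation}\label{series}
p(x,y)=\sum_{k\ge1}\int_{s_1+\dots+s_k=1}\int Q_{s_1}(z_0,z_1)\prod_{i=2}^kH_{s_i}(z_{i-1},z_i)\,dz_1\cdots dz_{k-1}\,ds_1\cdots ds_{k-1},
\end{equation}
where $s_i>0$, $z_0:=x$ and $z_k:=y$.

\textbf{Step 2: the estimator.} Draw $k\ge1$ with probability $2^{-k}$. Draw $(s_1,\dots,s_k)$ with the Dirichlet density $\Gamma(k\omega)\Gamma(\omega)^{-k}\prod_is_i^{\omega-1}$. For each $i$ independently, run the first stage of Lemma~\ref{L:kernel} with $s=s_i$, and call the outcome $(\ell^i,J^i,F^i,B^i)$. For $1\le l\le k$ put
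$$\varrho_l(z_1,\dots,z_{k-1}):=\prod_{i<l}\rho_{\ell^i}\big(z_i-F^i(z_{i-1})\big)\prod_{i>l}\rho_{\ell^i}\big(z_{i-1}-B^i(z_i)\big).$$
This is a probability density. To sample from it, generate $z_1,\dots,z_{l-1}$ forwards from $x$, and $z_{k-1},\dots,z_l$ backwards from $y$. Draw $z$ from the mixture $\varrho:=k^{-1}\sum_l\varrho_l$, run the second stages, and set
$$\hat p(x,y):=\frac{2^k\,\Gamma(\omega)^k}{\Gamma(k\omega)}\cdot\frac{\hat Q^1(z_0,z_1)\prod_{i=2}^k\hat H^i(z_{i-1},z_i)}{\varrho(z)\prod_{i=1}^ks_i^{\omega-1}}.$$
For every $l$ we have $\varrho\ge\varrho_l/k$. In \eqref{four} use the second entry for $i<l$, the first for $i>l$, and the last two for $i=l$. This yields
$$|\hat p(x,y)|\le\frac{N^k}{\Gamma(k\omega)}\min_{1\le l\le k}\min\big\{s_l^{-d/\alpha},R(z_l-z_{l-1})\big\}.$$
Some $l$ has $s_l\ge1/k$, and some $l$ has $|z_l-z_{l-1}|\ge|x-y|/k$. Use the former if $|x-y|<k$ and the latter otherwise. In both cases the minimum is at most $Nk^{d/\alpha+d+\alpha}\rho(x-y)$. Since $\Gamma(k\omega)$ grows faster than exponentially, $|\hat p(x,y)|\le N\rho(x-y)$.

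This bound justifies Fubini's theorem. Averaging over $z$ cancels the factor $1/\varrho(z)$, and for fixed $z$ the $k$ estimators are independent. So $\E\hat p(x,y)$ is the right-hand side of \eqref{series}.

\textbf{Step 3: the cost.} The cost is at most $N(k^2+\sum_iJ^i)$. If $q<r$, then $a:=q\gamma/\alpha<\omega$. By Lemma~\ref{L:kernel},
$$\E[(J^i+1)^q\,|\,k]\le N\,\E[s_i^{-a}\,|\,k]=N\,\frac{\Gamma(\omega-a)\Gamma(k\omega)}{\Gamma(\omega)\Gamma(k\omega-a)}\le Nk.$$
Since $k$ has geometric tails, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
By Propositions~\ref{P:MZ} and~\ref{P:density} there is $N_0>1$ such that $|\hat p(x_0,y)|\le N_0\rho(x_0-y)$ and $p(x_0,y)\ge N_0^{-1}\rho(x_0-y)$. The algorithm repeats the following round until it accepts.

Draw $y$ with density $\rho(x_0-\cdot)$. The variable $W:=\hat p(x_0,y)/(N_0\rho(x_0-y))$ takes values in $[-1,1]$. For almost every $y$ its mean is
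$$\bar W(y):=\frac{p(x_0,y)}{N_0\,\rho(x_0-y)}\ge N_0^{-2}.$$
Generating a fresh copy of $W$ and declaring heads with probability $(1-W)/2$ gives a coin with probability of heads $(1-\bar W(y))/2$. Feed such coins into Lemma~\ref{L:coin} with $\eps=N_0^{-2}$, and accept $y$ if the result is tails.

Thus $y$ is accepted with probability $\bar W(y)$. Each round succeeds with probability $1/N_0$, and the accepted point has density $p(x_0,\cdot)$.

It remains to bound the cost. Let $I$ be a random integer, and let $C_i\ge0$ be independent of $\{I\ge i\}$ with $\E C_i^q\le N$. Apply Minkowski's inequality, or subadditivity if $q<1$, to $\sum_iC_i\mathbf 1_{I\ge i}$. With $\bar q:=q\vee1$ this gives
$$\E\Big(\sum_{i\le I}C_i\Big)^q\le N\Big(\sum_i\P(I\ge i)^{1/\bar q}\Big)^{\bar q}.$$
We use this first for the copies of $W$ within one round, given $y$, and then for the rounds. In both cases all moments of $I$ are uniformly bounded.
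\end{proof}

\subsection{Lower bounds}\label{S:lower}
Both proofs rest on the identity $\ii e^{\ii z}\sin z=\frac12(e^{2\ii z}-1)$. Its constant term produces the ripple described in the introduction. Upper indices now denote coordinates.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
\textbf{Step 1: a random drift.} For small $\lambda>0$ put
$$\tau:=\lambda^\alpha,\quad\Lambda:=\log^2(1/\lambda),\quad w:=(\Lambda\lambda^{2-\alpha})^{1/(1+2\beta)},\quad m:=\tau/w,\quad a:=w^{1+\beta}/\lambda.$$
Then $ma^2=\Lambda$ and, since $\gamma>0$, $m=\lambda^{-\gamma}\Lambda^{-1/(1+2\beta)}$. As $\lambda\to0$ we have $m\to\infty$ and $a\to0$. Also $\Lambda(\lambda/w)^2\to0$, because $1+2\beta>2-\alpha$. For large $n$ we choose $\lambda$ so that $m=2n$. Then $\Lambda\le N\log^2n$.

Let $\psi(t):=\min(t,1-t)_+$ and $\psi_k(t):=w^\beta\psi(t/w-k)$, $k\in\mathbb Z$, so that $\lambda^{-1}\int\psi_k=a/4$. Let $\epsilon_k$ be independent, of each other and of everything else, and equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Then $\E e^{\ii t\epsilon_k}=\cos^2(t/2)\ge0$. Define
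$$g:=\sum_k\epsilon_k\psi_k,\qquad b(x):=\big(1,\ g(x^1)+\lambda^\beta\sin(x^2/\lambda),\ 0,\dots,0\big).$$
This drift is Lipschitz, and $\|b\|_{\C^\beta}\le5$. We test against the random function
$$f(y):=\exp\Big(\frac\ii\lambda\Big(y^2-\int_{y^1-\tau}^{y^1}g(t)\,dt\Big)\Big).$$
All expectations below include the average over $(\epsilon_k)$.

\textbf{Step 2: the algorithm.} Each evaluation of $b$ depends on at most one $\epsilon_k$. Condition on the random input of the algorithm and on the at most $m/2$ variables $\epsilon_k$ it has met. Then $Y$ is determined, and the other $\epsilon_k$ keep their joint law. The interval $[Y^1-\tau,Y^1]$ contains the supports of at least $m/2-2\ge m/3$ bumps that have not been met. Therefore
\begin{equation}\label{alg}
|\E f(Y)|\le\cos(a/8)^{2m/3}\le e^{-c\Lambda}.
\end{equation}

\textbf{Step 3: expansion for the solution.} We have $X^1_t=t+L^1_t$. Put $Z:=X^2/\lambda$,
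$$\Upsilon_{s,t}:=\frac1\lambda\Big(L^2_t-L^2_s+\int_s^tg(X^1_u)\,du\Big),\qquad\Xi:=\frac1\lambda\int_{X^1_1-\tau}^{X^1_1}g(t)\,dt.$$
The map $s\mapsto Z_s+\Upsilon_{s,t}$ is absolutely continuous with derivative $\lambda^{\beta-1}\sin Z_s$. So for $j=1,2$,
\begin{equation}\label{Duh}
e^{\ii jZ_t}=e^{\ii j\Upsilon_{0,t}}+\ii j\lambda^{\beta-1}\int_0^t\sin(Z_s)\,e^{\ii j(Z_s+\Upsilon_{s,t})}\,ds.
\end{equation}
Since $f(X_1)=e^{\ii(Z_1-\Xi)}$, the case $j=1$ gives
\begin{equation}\label{three}
\E f(X_1)=\E e^{\ii(\Upsilon_{0,1}-\Xi)}+\frac{\lambda^{\beta-1}}2\int_0^1\E e^{\ii(2Z_s+\Upsilon_{s,1}-\Xi)}\,ds-\frac{\lambda^{\beta-1}}2\int_0^1\E e^{\ii(\Upsilon_{s,1}-\Xi)}\,ds.
\end{equation}
Write $L_t=W_{2S_t}$, where $W$ is a Brownian motion and $S$ is an independent subordinator with $\E e^{-uS_t}=e^{-tu^{\alpha/2}}$. Let $\mathcal G_u$ be generated by $(\epsilon_k)$, $S$, $W^1$ and $(L_t)_{t\le u}$. Then $Z_u$, $\Xi$ and the whole path $X^1$ are $\mathcal G_u$-measurable. Given $\mathcal G_u$, the increments of $L^2$ after time $u$ are independent and Gaussian. Hence, for $u\le s\le1$,
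$$\big|\E[e^{\ii(2\Upsilon_{u,s}+\Upsilon_{s,1})}\,|\,\mathcal G_u]\big|\le e^{-(S_1-S_u)/\lambda^2},$$
and the right-hand side has mean $e^{-(1-u)/\tau}$. So the first term in \eqref{three} has modulus at most $e^{-1/\tau}$. By \eqref{Duh} with $j=2$, the second has modulus at most
$$\frac{\lambda^{\beta-1}}2\int_0^1\Big(e^{-1/\tau}+2\lambda^{\beta-1}\int_0^se^{-(1-u)/\tau}\,du\Big)ds\le N\lambda^{2\delta}.$$

\textbf{Step 4: the main term.} Averaging over $W^2$ and then over $(\epsilon_k)$, we get
\begin{equation}\label{pos}
\E e^{\ii(\Upsilon_{s,1}-\Xi)}=\E\Big[e^{-(S_1-S_s)/\lambda^2}\prod_k\cos^2(c_k/2)\Big]\ge0,
\end{equation}
where
$$c_k:=\frac1\lambda\Big(\int_s^1\psi_k(X^1_u)\,du-\int_{X^1_1-\tau}^{X^1_1}\psi_k(t)\,dt\Big).$$
Consider the event on which $S_1-S_{1-\tau}\le\lambda^2$ and $|L^1_u-L^1_1|\le\lambda$ for all $u\in[1-\tau,1]$. By scaling, its probability is a positive constant independent of $\lambda$. We work on this event, with $s\in[1-\tau,1-\tau+\tau/\Lambda]$. Write $c_k=c_k'-c_k''$, where
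$$c_k':=\frac1\lambda\int_s^1\big(\psi_k(X^1_u)-\psi_k(X^1_1-1+u)\big)\,du,\qquad c_k'':=\frac1\lambda\int_{X^1_1-\tau}^{X_1^1-1+s}\psi_k(t)\,dt.$$
The integrand in $c_k'$ is bounded by $w^{\beta-1}\lambda$ and vanishes outside a set of measure $w+2\lambda\le3w$. So $|c_k'|\le3w^\beta=3a\lambda/w$, and at most $m+4$ of these numbers are nonzero. Thus $\sum_k|c_k'|^2\le N\Lambda(\lambda/w)^2\to0$. Also
$$\sum_k|c_k''|^2\le\Big(\frac m\Lambda+2\Big)\frac{a^2}{16}=\frac{1+2a^2}{16}.$$
For small $\lambda$ we conclude that $\sum_kc_k^2\le1$, so the product in \eqref{pos} is at least $\frac34$. Hence \eqref{pos} is at least $c$ on a set of $s$ of length $\tau/\Lambda$. The last term in \eqref{three} therefore has modulus at least $c\lambda^\delta/\Lambda$.

Together with Step~3 and \eqref{alg}, this gives for large $n$
$$|\E f(X_1)-\E f(Y)|\ge c\lambda^\delta/\Lambda\ge c\,n^{-r}(\log n)^{-2r-2}.$$
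Since $|f|=1$, the left-hand side is at most twice the average of $\dtv(Y,X_1)$ over $(\epsilon_k)$. So some realisation of $b$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Suppose that an exact sampler satisfies $\sup_\K\E\mathcal T^q<\infty$. Interrupt it, and return $x_0$, as soon as its cost would exceed $n$. By Markov's inequality, $\mathcal E_n\le Nn^{-q}$. With Theorems~\ref{T:exact} and~\ref{T:lower} this proves (i). It also shows that bounded expected cost is possible if $r>1$ and impossible if $r<1$. Finally, $r-1$ has the sign of
$$\delta(1+2\beta)-2(1-\alpha-\alpha\beta)=2\beta^2+(4\alpha-1)\beta-3(1-\alpha),$$
and $\beta_*(\alpha)$ is the positive root of this polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EulerLow}]
Only the first coordinate is used, so let $d=1$. Put $h:=1/n$, $\lambda:=h/(2\pi)$, $\tau:=\lambda^\alpha$, $v:=1+\lambda/\tau$, and
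$$b(x):=v+\lambda^\beta\sin(x/\lambda).$$
Let $Y$ be either $X$ or $X^n$, and let $Z:=Y/\lambda$. For $k\in\{0,\pm1\}$ and $j=1,2$ put $m_j(t):=\E e^{\ii(jZ_t+kL_t)}$ and $\mu:=|\lambda^{-1}+k|^\alpha$. Note that $\mu\tau\to1$ as $n\to\infty$. For $Y=X$, It\^o's formula gives
$$m_1'(t)=(\ii v/\lambda-\mu)\,m_1(t)+\tfrac12\lambda^{\beta-1}\big(m_2(t)-e^{-|k|t}\big).$$
For $Y=X^n$ we have $vh/\lambda=2\pi+h/\tau$, so the scheme does not see the fast rotation. At grid points $t$, Taylor's formula gives
$$m_1(t+h)=e^{h(\ii/\tau-\mu)}\Big(m_1(t)+\tfrac12h\lambda^{\beta-1}\big(m_2(t)-e^{-|k|t}\big)+O(\lambda^{2\beta})\Big).$$
In both cases $m_1$ and $m_2$ are damped at rate at least $1/(2\tau)$ and forced at rate at most $N\lambda^{\beta-1}$. Hence
\begin{equation}\label{crude}
|m_j(t)|\le e^{-t/(2\tau)}+N\lambda^\delta,\qquad j=1,2,
\end{equation}
where for $X^n$, here and below, $t$ is a grid point.

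Now solve the two linear equations for $m_1$, and let $t\in[\sqrt\tau,1]$. By \eqref{crude}, the initial value and $m_2$ contribute $O(\lambda^{2\delta})$. The Taylor remainders contribute $O(\lambda^{2\beta}\tau/h)=O(\lambda^{\beta+\delta})$. For $X$, the source $e^{-|k|t}$ gives an oscillatory integral of size $O(\lambda^\beta)$. For $X^n$ it gives a geometric sum. Since $h/\tau\to0$ and $\delta<\beta$, we obtain, uniformly in $t$,
\begin{equation}\label{m1}
m_1(t)=o(\lambda^\delta)\quad\text{for }X,\qquad m_1(t)=-\frac{\lambda^\delta e^{-|k|t}}{2(1-\ii)}+o(\lambda^\delta)\quad\text{for }X^n.
\end{equation}
Taking $k=0$ and $t=1$, we see that the error for $f(x)=\lambda^\theta\sin(x/\lambda)$ is $(\frac14+o(1))\lambda^{\delta+\theta}$.

Next take $f(x)=\sin(x-v)$. We have $Y_1=v+L_1+\lambda^\beta\int_0^1\sin Z_{\hat t}\,dt$, where $\hat t=t$ for $X$ and $\hat t=\kappa_n(t)$ for $X^n$. Since $\E\sin L_1=0$,
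$$\E f(Y_1)=\lambda^\beta\int_0^1\E[\sin Z_{\hat t}\cos L_1]\,dt+O(\lambda^{2\beta}).$$
The integrand equals $e^{-(1-\hat t)}$ times the average of $\operatorname{Im}m_1(\hat t)$ over $k=\pm1$. By \eqref{crude} and $\delta<\alpha$, the times $\hat t<\sqrt\tau$ contribute $o(\lambda^\delta)$ to the integral. By \eqref{m1}, the error for this $f$ is $(\frac1{4e}+o(1))\lambda^{\delta+\beta}$.
\end{proof}

\appendix
\section{Proof of the auxiliary statement}
\begin{proof}[Proof of Lemma~\ref{L:coin}]
Put $C_k:=2+2\eps(1-2^{-k})\in[2,4]$, so that $C_k\mathsf p\le1-\eps^2$. We run a Markov chain on pairs $(i,k)$ of nonnegative integers, started at $(1,0)$.
\begin{itemize}
\item If $i=0$, return heads.
\item If $0<i<4^k$, flip the coin. On heads replace $i$ by $i-1$. On tails replace $i$ by $i-1+G$, where $\P(G=g)=(C_k-1)C_k^{-g}$ for $g\ge1$.
\item If $i\ge4^k$, replace $k$ by $k+1$ with probability $(C_k/C_{k+1})^i$, and otherwise return tails.
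\end{itemize}
We have $\mathsf p+(1-\mathsf p)\E(C_k\mathsf p)^G=C_k\mathsf p$. So the quantity $(C_k\mathsf p)^i$, set to zero once tails is returned, is a bounded martingale started at $2\mathsf p$.

Since $C_{k+1}/C_k\ge1+\eps2^{-k-2}$, the level $k+1$ is reached with probability at most $\exp(-c2^k)$. Within level $k$ the coordinate $i$ is a random walk. Its increments are at least $-1$, have uniformly bounded second moments, and have mean $(1-C_k\mathsf p)/(C_k-1)\ge\eps^2/3$. By Chernoff's bound, the walk stays in $(0,4^k)$ for more than $t$ steps with probability at most $\exp(4^k-ct)$. So all moments of the total number of steps are bounded in terms of $\eps$. In particular the chain stops, and by optional stopping it returns heads with probability $2\mathsf p$.
\end{proof}

\end{document}
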